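# A bounded chromatic height detects control of $p$-fusion

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a prime $p$. For a finite group $G$, let $\operatorname{Rep}(\mathbb Z_p^n,G)$ be the set of conjugacy classes of commuting $n$-tuples of $p$-elements. Let $E(n)$ be Morava $E$-theory of height $n$.

**Previous results.** Mislin [Mi] proved that $\varphi:H\to G$ is a mod $p$ cohomology isomorphism if and only if $|\ker\varphi|$ and $|G:\varphi(H)|$ are prime to $p$ and $\varphi(H)$ controls $p$-fusion. Benson, Grodal and Henke [BGH] reached this conclusion from either of two weaker hypotheses:

* $p$ is odd and $\varphi$ is an inclusion of index prime to $p$ inducing a bijection of cohomology varieties (their Theorem A);
* $\varphi$ induces an isomorphism on $E(n)^*(B-)[1/p]$, or a bijection on $\operatorname{Rep}(\mathbb Z_p^n,-)$, for some $n\ge \operatorname{rk}_p(G)$ (their Theorems C and D).

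They speculated that the bound $n\ge\operatorname{rk}_p(G)$ is close to optimal. Later work extended Theorem A to fusion systems [To], and restricted the abelian test subgroups to the hyperfocal subgroup [HL] or to rank at least two [WXZ]. Cyclic test subgroups suffice when $H$ is a Sylow subgroup or its normalizer (see [HL]). For general $H$, I know of no earlier bound on the height that is independent of $G$.

**New results.** We show that one height works for all finite groups.

**Theorem 1.** *There is an integer $n(p)$, depending only on $p$, such that for every $n\ge n(p)$ and every homomorphism $\varphi:H\to G$ of finite groups, the following are equivalent.*

1. *$\operatorname{Rep}(\mathbb Z_p^n,H)\to\operatorname{Rep}(\mathbb Z_p^n,G)$ is bijective.*
2. *$E(n)^*(BG)[1/p]\to E(n)^*(BH)[1/p]$ is an isomorphism.*
3. *$|\ker\varphi|$ and $|G:\varphi(H)|$ are prime to $p$, and $\varphi(H)$ controls $p$-fusion in $G$.*

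The proof also gives the following.

**Theorem 2.** *Every finite group has an abelian $p$-subgroup, of rank bounded in terms of $p$ alone, whose centralizer has a normal $p$-complement.*

For elementary abelian test subgroups no rank bound exists (Section 9). We strengthen Theorem A in another direction: the map of varieties need only be bijective generically.

**Theorem 3.** *Let $p$ be odd and let $H\le G$ have index prime to $p$. Let $V_H\to V_G$ be the map of cohomology varieties over $\overline{\mathbb F}_p$. If the points that are alone in their fibre are dense in $V_H$, then $H$ controls $p$-fusion in $G$.*

Theorems 1 and 2 use the classification of finite simple groups; Theorem 3 does not. We do not compute $n(p)$, and we do not treat exotic fusion systems.

## 2. Conventions and standard facts

*Bounded* means bounded in terms of $p$ and any parameters fixed in the statement at hand.

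For $d\ge\max(5,p)$, let $\Gamma_d$ be the class of finite groups with no section $\operatorname{Alt}(d)$. It is closed under sections and extensions, and it contains all solvable groups and all $p'$-groups. A group is *small* if it lies in $\Gamma_d$ for a bounded $d$. By the classification, small nonabelian simple groups have bounded order or are of Lie type of bounded rank. The remaining ones are alternating of large degree or classical of large rank.

**Coprime action.** Let a $p$-group $Q$ normalize a $p'$-group $O$, and let $OQ$ act on a set $Y$ with $O$ transitive. Glauberman's lemma says that $Y^Q$ is nonempty and $C_O(Q)$ is transitive on it. Also, centralizers of $p$-subgroups map onto centralizers modulo a normal $p'$-subgroup.

**Essential subgroups.** A $p$-subgroup $P\le G$ is *radical* if $P=O_p(N_G(P))$. In that case

$$\text{every $p$-subgroup $B$ normalized by $N_G(P)$ lies in $P$,}\tag{2.1}$$

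because $N_{BP}(P)=P$. It is *essential* if $C_G(P)=Z(P)\times O_{p'}(C_G(P))$ and $N_G(P)/PC_G(P)$ has a strongly $p$-embedded subgroup. Essential and Sylow subgroups are radical and satisfy $O_p(\operatorname{Aut}_G(P))=\operatorname{Inn}(P)$. By the Alperin–Goldschmidt theorem, their $G$-automorphisms generate all $p$-fusion [AKO, §I.3].

Call $K$ *thin* if its sectional $p$-rank is at most $2$, or $O^{p'}(K/O_{p'}(K))$ is simple of Lie rank one in characteristic $p$. Thin groups are small, and their normal subgroups are thin. By the classification of groups with a strongly $p$-embedded subgroup [GLS, §7.6], $N_G(P)/P$ is thin when $P$ is essential or Sylow.

**Components.** A group $G$ has *characteristic $p$* if $C_G(O_p(G))\le O_p(G)$. This property passes to normal subgroups, to overgroups of $O_p(G)$, and to centralizers of $p$-subgroups.

Let $\operatorname{Comp}(G)$ be the set of simple quotients of components of $G/O_{p'}(G)$. If $O_{p'}(G)=1$ and $A\le E(G)$ is a $p$-group, then $L_{p'}$-balance gives $\operatorname{Comp}(C_G(A))=\operatorname{Comp}(C_{E(G)}(A))$. See [A, §31] for these facts.

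**Multiplicities.** The *multiplicities* of a matrix are those of its Jordan blocks over the algebraic closure. The multiplicities of a linear group of order prime to the characteristic are those of its absolutely irreducible constituents.

If a matrix, or such a group, has bounded multiplicities, then its centralizer in $\mathrm{PGL}(V)$ is small. Indeed, that centralizer is built from solvable groups and linear groups of bounded degree. Conversely, the centralizer of such a group in a classical isometry group is a product of classical groups whose dimensions are the multiplicities. So if this centralizer is small, the multiplicities are bounded.

## 3. Good subgroups

Let $X=G/H$ have size prime to $p$. Then $|X^Q|$ is prime to $p$ for every $p$-subgroup $Q$. Call $Q$ *good* if $C_G(Q)$ is transitive on $X^Q$, and *bad* otherwise. For $Q\le H$, goodness means that every $G$-conjugation $Q\to H$ is induced by $H$. Thus $H$ controls fusion exactly when all $p$-subgroups are good.

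Call $(G,X)$ *$n$-good* if all abelian $p$-subgroups of rank at most $n$ are good. We use three observations.

* If $(G,X)$ is $n$-good and $A$ is an abelian $p$-subgroup of rank $a\le n$, then $(C_G(A),X^A)$ is $(n-a)$-good.
* Goodness passes to quotient $G$-sets, since the fibres have size prime to $p$.
* For $O=O_{p'}(G)$, a subgroup is good for $(G,X)$ if and only if its image is good for $(G/O,X/O)$. This follows from coprime action.

**Lemma 3.1.** *If there is a bad subgroup, then there is a bad subgroup $P$, essential or Sylow, such that each $p$-group $R$ with $P<R\le N_G(P)$ fixes exactly one point of $\Xi=X^P/C_G(P)$.*

*Proof.* By Alperin–Goldschmidt, some bad subgroup $P$ of largest order is essential or Sylow. The points of $\Xi$ are orbits of $O_{p'}(C_G(P))$, so each $R$-invariant one meets $X^R$. As $R$ is good, the nonempty set $X^R$ lies in a single $C_G(P)$-orbit. ∎

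**Proof of Theorem 3.** Let $E$ be a maximal elementary abelian $p$-subgroup of $H$. We use Quillen's stratification [Q]. The stratum of $E$ is open in $V_H$, so it contains a point alone in its fibre, represented by some $v\in V_E^+$. If ${}^gE\le H$, then $(E,v)$ and $({}^gE,gv)$ define the same point of $V_G$, hence of $V_H$. So they are $H$-conjugate. Since $\operatorname{Aut}(E)$ acts freely on $V_E^+$, conjugation by $g$ on $E$ is induced by $H$. Hence the maximal elementary abelian $p$-subgroups of every point stabilizer are good.

Suppose there is a bad subgroup, and take $P$ and $\Xi$ as in Lemma 3.1. We adapt the Main Lemma of [BGH]. By [BGH, Theorem 2.1], there is an elementary abelian $A\trianglelefteq P$ such that $C_{\operatorname{Aut}(P)}(A)$ is a $p$-group. Put $C=C_G(A)$. Then $D=N_{CP}(P)/PC_G(P)$ is a $p$-group. It fixes a point of $\Xi$, and no nontrivial subgroup of $D$ fixes any other point.

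Choose $\alpha\in X^P$ representing another point of $\Xi$. The normalizer of $P$ in $(CP)_\alpha$ lies in $PC_G(P)$. So $P$ is Sylow in $(CP)_\alpha$, and $C_P(A)$ is Sylow in $C_\alpha$. Therefore some maximal elementary abelian $p$-subgroup $E$ of $G_\alpha$ satisfies $A\le E\le P$. As $E$ is good, $X^P\subseteq C\alpha$. By Sylow's theorem $N_{CP}(P)$ is then transitive on $X^P$. Thus $D$ is transitive on $\Xi$, a contradiction. ∎

**Lemma 3.2.** *Let $E\trianglelefteq G$. Suppose that all $p$-subgroups of $E$ are good, and that all $p$-subgroups containing a Sylow $p$-subgroup of $E$ are good. Then all $p$-subgroups are good.*

*Proof.* Otherwise take $P,\Xi$ as in Lemma 3.1. Put $Q=P\cap E$ and $C=C_E(Q)$. The group $N_C(P)$ centralizes $Q$ and $P/Q$, so it induces a normal $p$-subgroup of $\operatorname{Aut}_G(P)$. Hence $N_C(P)\le PC_G(P)$, and $P$ is Sylow in $PC$. It follows that $C=Z(Q)\times O$ for a $p'$-group $O$.

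Since $P$ is bad, $Q$ is not Sylow in $E$. So there is a $p$-element $g\in N_E(P)\setminus P$. Consider its action on $X^Q/C=X^Q/O$. It has a fixed point. It commutes with the transitive group $C_G(Q)$, because $[g,C_G(Q)]\le C$. Hence it acts trivially.

By coprime action, $X^P/C_O(P)$ injects into $X^Q/O$. So $P\langle g\rangle$ acts trivially on $\Xi$, contradicting Lemma 3.1. ∎

**Lemma 3.3.** *Let $Q$ be a $p$-subgroup such that $QB$ is good for every $p$-subgroup $B\le C_G(Q)$. Then every $p$-subgroup $R\ge Q$ has the same property.*

*Proof.* We may assume $Q\trianglelefteq R$. Put $E=C_G(Q)$ and let $ER$ act on $Y=X^Q$. All $p$-subgroups of $E$ are good for this action. If $S$ is Sylow in $E$, then $O_{p'}(C_E(S))$ is therefore transitive on $Y^S$. By coprime action, all $p$-overgroups of $S$ in $ER$ are good. By Lemma 3.2, all $p$-subgroups of $ER$ are good on $Y$. These include the groups $RB$ with $B\le C_G(R)$, and $Y^{RB}=X^{RB}$. ∎

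## 4. Elements with small centralizers

Fix a Sylow $p$-subgroup $P_t$ of $\operatorname{Sym}(t)$. For a set $\Sigma$ of at most three points, its pointwise stabilizer in $P_t$ is a direct product of groups $P_{p^i}$, with at most $4p$ factors for each $i\ge0$. So it contains an element $\pi_\Sigma$ with at most $4p$ cycles of each length.

Let $\zeta$ be the companion matrix of the $p$th cyclotomic polynomial. For $t=\lfloor k/(p-1)\rfloor$, consider the $p$-group $W_k=\langle\zeta\rangle\wr P_t\le \mathrm{GL}_k(\mathbb Z)$. A cycle of $p^i$ blocks with cycle product $\zeta$ acts as the companion matrix of the $p^{i+1}$th cyclotomic polynomial. In characteristic $p$ this is one Jordan block, of size $(p-1)p^i$. In other characteristics it has distinct eigenvalues, all of order $p^{i+1}$.

Given a set $\Sigma$ of at most two coordinates, take a permutation $\pi$ as above fixing the blocks that meet $\Sigma$. Lift it to $W_k$ with the identity on those blocks and cycle product $\zeta$ on all other cycles. Let $y_\Sigma\in W_k\cap \mathrm{SL}_k(\mathbb Z)$ be the square of this lift. Over every field, $y_\Sigma$ and $y_\Sigma^2$ have bounded multiplicities.

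**Lemma 4.1.** *Let a nonabelian simple group $T$ act transitively on $\Delta$, where $|\Delta|>1$ is prime to $p$. Then some $p$-element $x\in T$ has small centralizer and at least two fixed points.*

*Proof.* If $T$ is small, take $x=1$. Otherwise we find elements of a single $p$-subgroup whose centralizers are small and together generate $T$. This suffices: these elements have a common fixed point, and if it were the only fixed point of each, then $T$ would fix it.

For $\operatorname{Alt}(t)$ use the elements $\pi_\Sigma^2$. Their centralizers together contain all $3$-cycles.

For a classical group, let $\mathrm{SL}_k(\mathbb Z)$ act on a basis in the linear case. In the other cases let it act naturally and dually on the two halves of a maximal family of hyperbolic pairs. Each root subgroup involves at most two coordinates, and possibly the anisotropic part. So it commutes with some $y_\Sigma$. The root subgroups generate $T$. ∎

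**Lemma 4.2.** *Let $T$ be nonabelian simple and let $a\in\operatorname{Aut}(T)$ be a $p$-element. Then $aT$ contains a $p$-element $x$ with $C_T(x)$ small.*

*Proof.* For small $T$ take $a$. For a large alternating group take $\pi_\Sigma^2$ with $|\Sigma|=2$, multiplied if necessary by the transposition of $\Sigma$.

Let $T$ be classical of large rank, with natural module $V$. Let $\Lambda$ be generated by the standard diagonal, field and graph automorphisms, so that $\operatorname{Aut}(T)=T\Lambda$. Choose a $p$-element $b\in aT\cap\Lambda$.

Choose $k$ prime to $p$ with $10\le\dim V-2k\le14$. Let $J$ be the derived Levi subgroup on the first $k-1$ nodes of the diagram; in the linear case include the last $k-1$ nodes too. Then $\Lambda$ normalizes $J$, and $J/Z(J)$ is a product of one or two copies of some $\mathrm{PSL}_k(q)$. An element of $\Lambda$ stabilizing a factor induces on it an element of $\mathrm{P\Gamma L}_k(q)$. Under the corresponding matrix group, $V$ is the sum of two nonisomorphic absolutely irreducible $k$-dimensional modules and a trivial module of bounded dimension.

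Put $\epsilon=2$ if $b$ swaps two factors, and $\epsilon=1$ otherwise. Since $p\nmid k$, Sylow's theorem shows that, in a suitable basis, $b^\epsilon$ acts on a factor as an element of $\mathrm{PSL}_k(q)\sigma$. Here $\sigma$ is a standard field automorphism of $p$-power order $f$.

We now use Shintani descent. Write $q=q_0^f$, let $\phi$ be the $q_0$-Frobenius, and put $y=y_\emptyset$. By Lang's theorem, choose $h\in \mathrm{SL}_k(\overline{\mathbb F}_q)$ with $\phi^f(h)=hy^{-1}$. Then $g=h\phi(h)^{-1}$ lies in $\mathrm{SL}_k(q)$, and
$$g\,\phi(g)\cdots\phi^{f-1}(g)=hyh^{-1}.$$
A power of $g\phi$ with exponent prime to $p$ lies in $\mathrm{PSL}_k(q)\sigma$. It is a $p$-element whose $2f$th power is inner, with bounded multiplicities.

Choose $j\in J$ so that $(jb)^\epsilon$ induces such an element on every factor. If the factors are swapped, it is enough to adjust one of them. Let $x\in aT$ be the $p$-part of $jb$; it acts on $J/Z(J)$ as $jb$ does.

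The field automorphisms of $T$ act on $J$ with kernel of order at most two. Hence $s=x^{2\epsilon f}$ is inner-diagonal, and so lies in $\mathrm{PGL}(V)$. By Schur's lemma, on each of the two $k$-dimensional summands $s$ is a scalar multiple of a matrix with bounded multiplicities. So $s$ has bounded multiplicities, and $C_T(x)\le C_T(s)$ is small. ∎

**Lemma 4.3.** *If $N\trianglelefteq G$, then every $p$-element of $G/N$ lifts to a $p$-element $x$ with $C_N(x)$ small.*

*Proof.* Fix $d$ such that the centralizers in Lemma 4.2 lie in $\Gamma_d$. As $\Gamma_d$ is closed under subgroups and extensions, induction reduces us to the case where $N$ is minimal normal. If $N$ is abelian, any $p$-element lift works.

Otherwise a $p$-element lift $x$ permutes the simple factors of $N$. On an orbit of length $m$ containing $T$, its fixed subgroup is isomorphic to $C_T(x^m)$. Multiplying $x$ by elements of $T$ changes the automorphism induced by $x^m$ to any member of its coset modulo $T$. Apply Lemma 4.2 on each orbit. The resulting lift has $p$-power order both on $N$ and modulo $N$, so it is a $p$-element. ∎

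## 5. Stabilizers in small groups

The first lemma is due to Babai [Ba] for solvable groups; see also [Sa].

**Lemma 5.1.** *Every permutation group in $\Gamma_d$ has a subset whose setwise stabilizer has orbits of bounded length.*

*Proof.* A permutation group in $\Gamma_d$ has a $d$-colouring with trivial stabilizer [HP, Theorem 2.3]. For primitive groups not containing the alternating group, the proportion of subsets with trivial stabilizer tends to $1$ with the degree [Ca]. Considering subsets of different sizes, we find $m_0$ such that primitive groups in $\Gamma_d$ of degree above $m_0$ have at least $d$ regular orbits on subsets.

We may assume our group is transitive of degree at least $d$. In a maximal chain of blocks, let $B$ be the first block of size at least $d$, and let $B'$ be its predecessor. If $|B|/|B'|\le m_0$, choose $d$ subsets of $B$ of different sizes. Otherwise choose $d$ unions of translates of $B'$ in $B$, lying in distinct regular orbits of the induced primitive group.

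Colour the translates of $B$ with $d$ colours, with trivial stabilizer in the induced group. Into each translate put a translate of the subset indexed by its colour. The stabilizer of the union fixes every translate of $B$, and in the second case every translate of $B'$. Its orbits have length at most $dm_0$. ∎

The next proof uses the counting method familiar from base-size problems, as in [GSS].

**Lemma 5.2.** *Let $K\in\Gamma_d$ be a primitive irreducible linear group on a finite $\mathbb F_p$-space $V$. Then either $K\le\Gamma \mathrm L_e(q)$ with $|V|=q^e$ and $e$ bounded, or $K$ has two regular orbits on $V$.*

*Proof.* Let $F=\mathbb F_q$ be maximal among subfields of $\operatorname{End}(V)$ normalized by $K$, and let $e=\dim_FV\ge2$. We may assume $Z=F^\times\le K$. Put $K_0=C_K(F)$. By primitivity and the choice of $F$, a normal subgroup of $K$ contained in $K_0$ spans a central simple $F$-algebra. In particular, if such a subgroup is abelian, it lies in $Z$.

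So the Fitting subgroup $B$ of $K_0$ has class at most two and centre $Z$. Representatives of $B/Z$ are eigenvectors for conjugation by $B$, with distinct characters. Hence $|B:Z|\le e^2$.

The components $L_j$ of $K_0$ span algebras $M_{d_j}(F)$, with $d_j\ge2$ and $\prod d_j\le e$. We claim that $|L_j/Z(L_j)|\le q^{O(\log d_j)}$. Only groups of Lie type need attention. They have bounded rank, say over $\mathbb F_{q_j}$. In characteristic other than $p$, the Landazuri–Seitz bounds give $q_j\le d_j^{O(1)}$. In characteristic $p$, Steinberg's tensor product theorem gives $\log q_j/\log q=O(\log d_j)$. See [KL, 5.3.9, 5.4.6, 5.4.7]. This proves the claim.

Thus $D=F^*(K_0)$ has order at most $q^{O(\log e)}$, and it is generated by $Z$ and $O(\log e)$ further elements. Since $K_0/Z$ acts faithfully on $D$, we get
$$|K|\le q^{O(\log^2e)}.$$

Now let $1\ne g\in K$. If $g\notin K_0$, then $|C_V(g)|\le q^{e/2}$. If $g\in Z$, then $C_V(g)=0$. Otherwise $g$ does not centralize $D$. Taking at most two commutators with elements of $D$ produces either a nontrivial scalar or a noncentral element of some $L_j$. Boundedly many conjugates of such an element generate $L_j$ by [GS], and $C_V(L_j)=0$. So boundedly many conjugates of $g$ have no common nonzero fixed vector.

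Hence $|C_V(g)|\le q^{(1-\delta)e}$ in all cases, for some $\delta=\delta(p,d)>0$. For large $e$, more than half the vectors have trivial stabilizer, and $|K|<q^e/2$. There are then two regular orbits. ∎

**Lemma 5.3.** *Let $M=Z(M)L_1\cdots L_s$, with components $L_i$, act faithfully and semisimply on a finite $\mathbb F_p$-space $V$. Then there are $v\in V$ and proper subgroups $H_i<L_i$ with $C_M(v)\le Z(M)H_1\cdots H_s$. If $L_i$ is a central quotient of a universal group of Lie type in characteristic $p$, then $H_i$ can be taken parabolic.*

*Proof.* Over its endomorphism field, each irreducible summand of $V$ is a tensor product of absolutely irreducible $L_i$-modules. Choose a nonzero pure tensor $\bigotimes u_i$ in each summand, and let $v$ be their sum. If $zl_1\cdots l_s$ fixes this tensor, then $l_i$ stabilizes the line through $u_i$. Let $H_i$ be that line stabilizer for one summand on which $L_i$ is nontrivial. In the Lie type case choose $u_i$ to be a highest weight vector. ∎

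**Lemma 5.4.** *If $O_p(K)=1$, every faithful finite $\mathbb F_pK$-module has a faithful semisimple section.*

*Proof.* For each minimal normal subgroup $M$ of $K$, choose a minimal submodule $Y_M$ on which $M$ acts nontrivially. As $M=O^p(M)$, we have $Y_M=[Y_M,M]$. So $Y_M$ has a simple head, on which $M$ acts nontrivially. If another minimal normal subgroup $M'$ centralizes that head, then $[Y_M,M',M]=0$. Since $[M,M']=1$, it follows that $M'$ centralizes $[Y_M,M]=Y_M$.

Put $Y=\sum Y_M$. It is generated by those $Y_M$ not contained in $\operatorname{rad}Y$, and their heads embed in $Y/\operatorname{rad}Y$. A minimal normal subgroup centralizing $Y/\operatorname{rad}Y$ would therefore centralize $Y$, which is impossible. ∎

## 6. Groups of characteristic $p$

For $G$ of characteristic $p$, a *move* replaces $G$ by $C_G(x)$ for some $x\in O_p(G)$. Let $\rho(G)$ be the least number of moves needed to reach a $p$-group.

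**Proposition 6.1.** *The number $\rho(G)$ is bounded for groups $G\in\Gamma_d$ of characteristic $p$.*

*Proof.* Call a subgroup-closed class $\mathcal X$ *removable* if $\rho$ is bounded on the groups of characteristic $p$ that are ($p$-group)-by-$\mathcal X$. The class of $p$-groups is removable.

If $\mathcal X$ and $\mathcal Y$ are removable, then so is $\mathcal X$-by-$\mathcal Y$. Indeed, moves for a normal subgroup $N$ are also moves for $G$. Once they have reduced $N$ to a $p$-group, what remains of $G$ is an extension of that $p$-group by a subgroup of $G/N$.

The group $K=G/O_p(G)$ acts faithfully on the Frattini quotient of $O_p(G)$. Let $V$ be a faithful semisimple section, given by Lemma 5.4. Lifting any $v\in V$ to $O_p(G)$ gives a move whose result is an extension of a $p$-group by a subgroup of $C_K(v)$. So in each step below it suffices to find $v$ with $C_K(v)$ in a class already known to be removable.

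*Step 1: abelian groups are removable.* If $K$ is abelian, a vector with nonzero component in each irreducible summand has trivial stabilizer.

*Step 2: the class $\mathcal V_b$ of subgroups of direct products of groups of order at most $b$ is removable.* Use induction on $b$. This class is closed under factoring out $O_p$, so let $K$ be subdirect in $\prod K_i$ with $|K_i|\le b$. Let $M$ be the kernel of the projection to those $K_i$ that are not nonabelian simple. Then $K/M$ has a normal series with one abelian factor and two factors in $\mathcal V_{b-1}$. Also $M$ is a direct product of nonabelian simple groups of order at most $b$. Lemma 5.3 gives $v$ with $C_M(v)\in\mathcal V_{b-1}$, as required.

*Step 3: the class $\mathcal L_e$ of finite subgroups of direct powers of $\mathrm{GL}_e(\overline{\mathbb F}_p)$ is removable.* Use induction on $e$; the case $e=1$ is Step 1. Here $K$ is subdirect in a product of irreducible groups $K_i$ of degree at most $e$.

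By Larsen–Pink [LP, Theorem 0.2], $K_i$ has a normal subgroup of bounded index that is an extension of an abelian normal $p'$-subgroup by a product of simple groups of Lie type in characteristic $p$. Pass to the centralizer of the abelian subgroup, and discard the boundedly many components belonging to the finitely many exceptional small types. This gives a normal subgroup $M_i=Z(M_i)E(M_i)$ of bounded index, whose components are central quotients of universal groups of Lie type in characteristic $p$.

Then $M=K\cap\prod M_i$ has the same form, and $K/M\in\mathcal V_b$ for a bounded $b$. Choose $v$ by Lemma 5.3, with all $H_j$ parabolic. The image of $C_M(v)$ in each $K_i$ is either abelian or normalizes a nontrivial $p$-group, namely the image of some $O_p(H_j)$. In both cases its composition factors on the module have dimension less than $e$. So $C_M(v)$ is ($p$-group)-by-$\mathcal L_{e-1}$, as required.

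*Step 4: $\Gamma_d$ is removable.* Decompose $V$ into irreducibles, and decompose each of these into a finest system of imprimitivity. This gives $V=\bigoplus V_i$, where the stabilizer of $V_i$ induces a primitive irreducible group on $V_i$. Choose two distinct orbits of this group on $V_i$, compatibly with the action of $K$. By Lemma 5.2 we can take both to be regular, unless the group lies in $\Gamma \mathrm L_e(q)$ with $e$ bounded.

Apply Lemma 5.1 to the action on the summands, obtaining a subset $\Sigma$. Let $v=\sum v_i$, where $v_i$ lies in the first orbit for $i\in\Sigma$ and in the second otherwise. Then $C_K(v)$ preserves $\Sigma$, so it permutes the summands through a group in $\mathcal V_b$, with $b$ bounded. The kernel of this permutation action is $\mathcal L_e$-by-abelian. Steps 1–3 finish the proof. ∎

Combining this with Lemma 4.3 for $N=G$ gives the following.

**Corollary 6.2.** *Every group of characteristic $p$ has an abelian $p$-subgroup of bounded rank whose centralizer is a $p$-group.* ∎

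**Proposition 6.3.** *There is a bounded $n_0$ such that, if $G$ has characteristic $p$ and $(G,X)$ is $n_0$-good, then $|X|=1$.*

*Proof.* We use summands of the permutation module, in the spirit of the Robinson–Symonds approach to Mislin's theorem (see [Sy]). Let $k=\overline{\mathbb F}_p$. For a $kG$-module $Y$ and a $p$-subgroup $Q$, put
$$Y(Q)=Y^Q\Big/\sum_{R<Q}\operatorname{Tr}_R^QY^R,\qquad Y[Q]=Y(Q)^{C_G(Q)}.$$
Write $kX=k\oplus (kX)_0$. Since $(kX)(Q)=k(X^Q)$, the subgroup $Q$ is good exactly when $(kX)_0[Q]=0$.

For $Q\le U\le G$ and a $kU$-module $W$, the $C_G(Q)$-module $(\operatorname{Ind}_U^GW)(Q)$ has the summand $\operatorname{Ind}_{C_U(Q)}^{C_G(Q)}W(Q)$. It comes from the cosets in $C_G(Q)U$. Therefore:

$$\text{if $\operatorname{Ind}_U^GW$ is a summand of $(kX)_0$ and $Q\le U$ is good, then $W[Q]=0$.}\tag{6.1}$$

Suppose $|X|>1$. Passing to a quotient, assume $X$ is primitive, with kernel $N$. Then $O_p(G)\le N$, so every overgroup of $N$ has characteristic $p$. Let $M$ be a minimal normal subgroup of $G/N$. It is transitive.

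*Case 1: $M$ is abelian.* Then $M$ is a regular $p'$-group, and $kX$ is a sum of one-dimensional $M$-eigenspaces. Let $W$ be a nontrivial one, with stabilizer $U$ in $G$. Then $\operatorname{Ind}_U^GW$ is a summand of $(kX)_0$. By Corollary 6.2, $U$ has an abelian $p$-subgroup $A$ of bounded rank such that $C_U(A)$ is a $p$-group. Hence $W[A]=W$. This contradicts (6.1) once $n_0$ is large enough.

*Case 2: $M=T_1\times\dots\times T_m$ with $T_i\cong T$ nonabelian simple.* By Scott's lemma on subdirect products, a point stabilizer in $M$ projects to a proper subgroup of $T_I=\prod_{i\in I}T_i$ for some $I$ with $|I|\le2$. Choose $|I|$ minimal. Let $\Delta$ be the set of orbits of $\prod_{j\notin I}T_j$ on $X$. Then $|\Delta|>1$ divides $|X|$, and $T_I$ acts faithfully and transitively on $\Delta$. If $|I|=2$, the projection is diagonal, so $|\Delta|=|T|$ and $T$ is a $p'$-group.

Let $e_i$ be the operator averaging over $T_i$-orbits. These orbits have size prime to $p$, so the $e_i$ are commuting idempotents on $\mathbb Z_{(p)}X$, and hence on $kX$. The idempotents
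$$e_J=\prod_{j\notin J}e_j\prod_{i\in J}(1-e_i)$$
are orthogonal and are permuted by $G$. By minimality of $I$, the image of $e_I$ is $(k\Delta)_0$. Let $U$ be the stabilizer of $I$ in $G$. Then $\operatorname{Ind}_U^G(k\Delta)_0$ is a summand of $(kX)_0$. By (6.1), $(U,\Delta)$ is $n_0$-good.

Let $\bar U$ be the group induced by $U$ on $\Delta$. The centralizer of $T_I$ in $\bar U$ is semiregular, so it is a $p'$-group. The quotient $\bar U/T_IC_{\bar U}(T_I)$ is solvable, by Schreier's conjecture. So there is a $p$-element $\bar x\in\bar U$ with small centralizer and at least two fixed points: take $\bar x=1$ if $|I|=2$, and use Lemma 4.1 otherwise. By Lemma 4.3, $\bar x$ lifts to a $p$-element $x\in U$ with $C_U(x)$ small.

By Proposition 6.1, boundedly many moves take $C_U(x)$ to a $p$-group. Let $n_0$ exceed this number. At each stage the current centralizer is transitive on the current fixed set, which has size prime to $p$. So its $O_p$ acts trivially on that set, and the next move leaves the fixed set unchanged. In the end a $p$-group is transitive on $\Delta^x$. This is impossible, since $|\Delta^x|>1$ is prime to $p$. ∎

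## 7. Radical subgroups of simple groups

We use the following theorem of Alperin and Fong [AF, §2]. A radical $p$-subgroup of a symmetric group is the direct product of its transitive constituents. Each constituent $\Pi$ is an iterated wreath product of regular elementary abelian groups, of ranks $c_1,\dots,c_u$ say. In the symmetric group on its orbit, $N(\Pi)/\Pi\cong\prod_l \mathrm{GL}_{c_l}(p)$.

Our analysis of classical groups follows the pattern of [AF].

**Proposition 7.1.** *Let $L$ be quasisimple with $Z(L)$ a $p$-group, and put $T=L/Z(L)$. Let $\bar R\ne1$ be a radical $p$-subgroup of $T$ with $N_T(\bar R)/\bar R$ thin. Then the preimage of $\bar R$ in $L$ contains an abelian subgroup $A$ of rank at most two such that all members of $\operatorname{Comp}(C_T(\bar A))$ are small.*

*Proof.* If $T$ is small, take $A=1$. If $T$ is of Lie type in characteristic $p$, take any cyclic $A$ with $\bar A\neq1$. Then $C_T(\bar A)$ has characteristic $p$, by the Borel–Tits theorem [GLS, §3.1].

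Let $T=\operatorname{Alt}(m)$, and put $N=N_{\operatorname{Sym}(m)}(\bar R)$. Then $R=O_p(N)$ is radical in $\operatorname{Sym}(m)$, and $R\cap T=\bar R$. As $N$ is small, $R$ has boundedly many fixed points. Some $x\in R$ moves all other points. If $x$ is odd, then the description above shows that $R$ contains a transposition, and we multiply $x$ by it. Now $x\in\bar R$, and $C_{\operatorname{Sym}(m)}(x)$ is the direct product of a bounded symmetric group and a group of characteristic $p$. Let $A$ be generated by a lift of $x$.

It remains to treat classical $T$ of large rank, in characteristic different from $p$. Let $I=I(V)$ be the full isometry group of the natural module, with $I=\mathrm{GL}(V)$ in the linear case. Put $\Omega=I'$, so that $T=\Omega/Z(\Omega)$. Let $R_0$ be the Sylow $p$-subgroup of the preimage of $\bar R$ in $\Omega$.

It suffices to find an abelian subgroup of $R_0$ with two generators and bounded multiplicities. Indeed, $L$ is a quotient of a central extension of $\Omega$ of degree at most two. The squares of $p$-element lifts of the generators commute there, and squaring keeps the multiplicities bounded.

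Put $N=N_I(R_0)$ and $R=O_p(N)$. Then $R\cap\Omega=R_0$ and $N=N_I(R)$, so $R$ is radical in $I$. The group $N/R$ has a thin normal subgroup with abelian quotient of rank at most two. Thus $N$ is small. Moreover:

$(*)$ *A normal subgroup of $N/R$ that is a direct product has boundedly many factors of order divisible by $p$.*

To see this, discard the first factor at which the partial products cover the rank-one Lie type section of $N/R$, if there is one. The product of the earlier factors has sectional $p$-rank at most $4$, and so does the product of the later ones.

*Step 1: the shape of $R$.* Choose a decomposition $V=V_1\perp\dots\perp V_t$ into nonzero nondegenerate subspaces permuted by $N$, with $t$ maximal. In the linear case use direct sums. Let $N_i$ be the group induced on $V_i$ by its stabilizer in $N$, and put $R_i=O_p(N_i)$.

By (2.1), $\prod R_i\le R$. So the stabilizer of $V_i$ in $R$ induces exactly $R_i$. Let $V^{(j)}$ be the sum of the $j$th $R$-orbit of summands, and let $V_i$ belong to this orbit. Then $R$ induces on $V^{(j)}$ a group $R^{(j)}=R_i\wr\Pi_j$, with $\Pi_j\le\operatorname{Sym}(t_j)$ transitive. In $W_j=I(V_i)\wr\operatorname{Sym}(t_j)$ we have
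$$N_{W_j}(R^{(j)})/R^{(j)}\cong K_j\times N_{\operatorname{Sym}(t_j)}(\Pi_j)/\Pi_j,\qquad K_j=N_{I(V_i)}(R_i)/R_i.$$

Apply (2.1) to $\prod_jO_p(N_{W_j}(R^{(j)}))$. It shows that $R=\prod R^{(j)}$ and that each $\Pi_j$ is radical. Consequently $N_i=N_{I(V_i)}(R_i)$, and
$$\prod_j\Big(K_j\times\prod_l \mathrm{GL}_{c_{jl}}(p)\Big)\trianglelefteq N/R,\tag{7.1}$$
where the $c_{jl}$ are the ranks of the layers of $\Pi_j$.

The $c_{jl}$ are bounded because $N$ is small. Only boundedly many exceed $1$, by $(*)$. Choosing an element of order $p$ in each layer gives $\pi_j\in\Pi_j$ with $\nu_j=p^{\sum_l(c_{jl}-1)}$ cycles, all of equal length. So $\nu_j$ is bounded.

*Step 2: $Z_i=\Phi(R_i)$ is cyclic, has bounded index in $R_i$, and has bounded multiplicities on $V_i$.* Consider an abelian normal $p$-subgroup of $N_i$. Its homogeneous components on $V_i$, each joined to its partner under the form, give an invariant decomposition. By maximality of $t$ there is just one part. So all its irreducible constituents are faithful, and it is cyclic.

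By P. Hall's theorem [A, 23.9], $R_i$ is a central product $E\circ C$. Here $E$ is extraspecial or trivial, and $C$ is cyclic or a $2$-group of maximal class. We show that $|E|$ is bounded.

Suppose $E\ne1$, and let $\mathcal A$ be its span in $\operatorname{End}(V_i)$. As $Z(E)$ has no nonzero fixed vectors, $\mathcal A$ is cut out of the group algebra by an idempotent in the span of $Z(E)$, and $Z(\mathcal A)$ is spanned by $Z(E)$. By Skolem–Noether, $\mathcal U=N_{\mathcal A^\times}(E)$ maps onto $C_{\operatorname{Aut}(E)}(Z(E))$. Also $\mathcal U$ centralizes $C$.

If there is a form, with adjoint $*$, then $u\mapsto u^*u$ is a homomorphism $\mathcal U\to Z(\mathcal A)^\times$. So $\mathcal U'$ preserves the form. It also preserves the quadratic form in characteristic two: two $E$-invariant quadratic forms with the same polarization differ by the square of an invariant linear form, which is zero.

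Hence $\mathcal U'\le N_i$ is small. But $C_{\operatorname{Aut}(E)}(Z(E))$ involves simple classical groups of rank tending to infinity with $|E|$. So $|E|$ is bounded, and $Z_i$ is cyclic of bounded index. Since $C_{I(V_i)}(R_i)$ is small, $R_i$ has bounded multiplicities. By Frobenius reciprocity, so does $Z_i$.

*Step 3: the image of $Z_i$ in $O_p(I/\Omega)$ has bounded index.* If $I$ is symplectic or orthogonal, then $I/\Omega$ is elementary abelian of order dividing $4$. Otherwise $I/\Omega$ is the cyclic group of determinants. By Step 2, $C_{I(V_i)}(Z_i)$ is then a single general linear or unitary group over an extension field, of bounded dimension $m$. Norm maps are surjective, so its centre maps onto a subgroup of index at most $m$ in $I/\Omega$. The Sylow $p$-subgroup of this centre is normal in $N_i$, so it lies in $R_i$. As $|R_i:Z_i|$ is bounded, the claim follows.

*Step 4: construction when $R$ has a single orbit on the summands.* If $t=1$, take $Z_1\cap R_0$. It has bounded index in $R_0$, and $R_0$ has bounded multiplicities because $C_I(R_0)$ is small.

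If $t>1$, replace $\pi_1$ by its $p$th power if necessary, so that its number $\nu$ of cycles is a bounded power of $p$ greater than $1$. Let $z$ generate $Z_1$. Lift $\pi_1$ to $x\in R$ with cycle products $z,\dots,z,z^{1-\nu}$. On a cycle of length $\ell$, the multiplicity of an eigenvalue $\lambda$ equals that of $\lambda^\ell$ in the cycle product. So $x$ has bounded multiplicities. Also $\det x=\pm1$, so $\langle x^2\rangle\le R_0$ is as required.

*Step 5: construction when there are at least two orbits.* Call an orbit *plain* if $R_i\ne1$, $K_j$ is a $p'$-group, and all $c_{jl}=1$. Only boundedly many orbits are not plain. For the last two conditions this follows from $(*)$ and (7.1). For the first, each orbit with $R_i=1$ contributes to $C_V(R)$, which has bounded dimension.

In a plain orbit $R_i$ is Sylow in $I(V_i)$ and has bounded rank, so $\dim V_i$ is bounded. Plain orbits of equal length with isometric summands are permuted by a full symmetric group inside $N$. Hence there are boundedly many plain orbits of each length.

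Call orbits $1$ and $2$, and all orbits that are not plain, *special*. Lift each $\pi_j$ to $x_j\in R^{(j)}$ as follows.

* On a special orbit, let every cycle product be one fixed generator of $Z_i$. Then $x_j$ has bounded multiplicities on $V^{(j)}$. By Step 3, its image generates a subgroup of bounded index in $O_p(I/\Omega)$.
* On any other orbit there is a single cycle. Let its product be an element of order $p$ in $Z(R_i)$. The eigenvalues of $x_j$ on $V^{(j)}$ then have order exactly $pt_j$ and multiplicity at most $\dim V_i$.

It follows that $x'=\prod_{j\ge2}x_j$ has bounded multiplicities on $\bigoplus_{j\ge2}V^{(j)}$. There are a bounded $w\geq1$ and integers $a,b$ such that $x_1^wx_2^a$ and $(x')^wx_1^b$ lie in $\Omega$, hence in $R_0$. These two elements commute. The first has bounded multiplicities on $V^{(1)}$, and the second on the sum of the other $V^{(j)}$. They generate the required subgroup. ∎

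## 8. Proofs of Theorems 1 and 2

For a nonabelian simple group $T$ of order divisible by $p$, define recursively
$$h(T)=1+\max\{h(T'):T'\in\operatorname{Comp}(C_T(x)),\ x\ne1\text{ a $p$-element of }T\},$$
where $\max\emptyset=0$.

This is bounded on small simple groups. For groups of bounded order, the order drops at each step. For Lie type in characteristic $p$, we have $h=1$ by Borel–Tits. For Lie type in another characteristic, $x$ is semisimple. The nonabelian composition factors of its centralizer are then of Lie type in the same characteristic, with fewer roots [GLS, §4.2].

Let $h_0$ bound $h$ on the small groups arising in Proposition 7.1. Put $\mathcal C_j=\{T:h(T)\le j\}$ for $0\le j\le h_0$. Let $\mathcal C_{h_0+1}$ consist of all nonabelian simple groups of order divisible by $p$. Note that $\mathcal C_0=\emptyset$.

**Lemma 8.1.** *Suppose $O_{p'}(G)=1$ and $\operatorname{Comp}(G)\subseteq\mathcal C_{j+1}$. Every essential or Sylow $p$-subgroup $R$ of $E=E(G)$ contains an abelian subgroup $A$ of rank at most two with $\operatorname{Comp}(C_G(A))\subseteq\mathcal C_j$.*

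*Proof.* We have $Z(E)\le R$. Write $E/Z(E)=\prod T_i$. By (2.1), the radical subgroup $R/Z(E)$ is the product of its projections $\bar R_i$. Each $\bar R_i$ is radical, with thin normalizer quotient. It is nontrivial because $Z(R)$ is Sylow in $C_E(R)$.

In the $i$th component choose commuting elements $a_i,b_i\in R$ with $\operatorname{Comp}(C_{T_i}(\bar a_i,\bar b_i))\subseteq\mathcal C_j$. For $j=h_0$, use Proposition 7.1. For $j<h_0$, take any noncentral $a_i$ and $b_i=1$.

Put $A=\langle\prod a_i,\prod b_i\rangle$. Then $C_E(A)/Z(E)$ is a normal subgroup of $p$-power index in $\prod C_{T_i}(\bar a_i,\bar b_i)$. So $\operatorname{Comp}(C_E(A))\subseteq\mathcal C_j$, and $L_{p'}$-balance finishes the proof. ∎

**Proof of Theorem 2.** Apply Lemma 8.1 to successive centralizers, $h_0+1$ times, factoring out $O_{p'}$ each time. We reach a group of characteristic $p$, to which Corollary 6.2 applies. By coprime action, the chosen subgroups lift to generate an abelian $p$-subgroup of bounded rank whose centralizer has a normal $p$-complement. ∎

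**Proposition 8.2.** *Let $0\le j\le h_0+1$. If $\operatorname{Comp}(G)\subseteq\mathcal C_j$ and $(G,X)$ is $(n_0+2j)$-good, then all $p$-subgroups are good.*

*Proof.* We may assume $O_{p'}(G)=1$. The case $j=0$ is Proposition 6.3. Let $j>0$ and put $E=E(G)$.

Let $R$ be essential or Sylow in $E$, and choose $A\le R$ by Lemma 8.1. By induction, all $p$-subgroups are good for $(C_G(A),X^A)$. By Lemma 3.3, all $p$-overgroups of $A$ are good. In particular, $R$ and all its $p$-overgroups are good.

Let $H$ be a point stabilizer, and let $S\le H$ be Sylow in $E$. By the Frattini argument, $G=EN_G(S)$. Together with Alperin–Goldschmidt for $E$, this shows that every $G$-conjugation between subgroups of $S$ is a composite of restrictions of $G$-automorphisms of such subgroups $R\le S$. All these automorphisms are induced by $H$. Hence all $p$-subgroups of $E$ are good. Now apply Lemma 3.2. ∎

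**Proof of Theorem 1.** Choose $n(p)\ge n_0+2(h_0+1)$, larger also than the bound in Theorem 2.

Condition (3) gives a mod $p$ cohomology isomorphism by the stable elements formula, and hence gives (2). Condition (2) implies (1) by the Hopkins–Kuhn–Ravenel character theorem [HKR, Theorem C], exactly as in [BGH, §3].

Assume (1). A $p$-element of $\ker\varphi$ has the same image as the identity, so it is trivial. Thus $\ker\varphi$ is a $p'$-group. By coprime action we may replace $H$ by its image.

Put $X=G/H$. Let $A\le G$ be an abelian $p$-subgroup of rank at most $n$. The fibre of the map in (1) over a surjection $\mathbb Z_p^n\to A$ is $X^A/C_G(A)$. So $X^A$ is nonempty, and $C_G(A)$ is transitive on it.

Take $A$ as in Theorem 2, and put $C=C_G(A)$ and $O=O_{p'}(C)$. Since $A$ has rank less than $n$, every $p$-element of $C$ fixes a point of $X^A$. So the $p$-group $C/O$ acts transitively on $X^A/O$, with every element having a fixed point. By the orbit-counting lemma, $X^A/O$ is a single point. Therefore
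$$|X|\equiv|X^A|\not\equiv0\pmod p.$$
Now $(G,X)$ is $n$-good, and Proposition 8.2 with $j=h_0+1$ shows that $H$ controls $p$-fusion. ∎

## 9. Two limits on further improvement

**Elements of unbounded order are needed.** Let $p$ be odd, $m=p^k$, $H=\operatorname{Alt}(m)$ and $G=\operatorname{Sym}(m)$. Fix a bound on the order of a $p$-subgroup $A$. For large $k$, the group $A$ has two isomorphic orbits. They have odd length, so swapping them is an odd permutation centralizing $A$. Thus $A$ is good. A Sylow $p$-subgroup is transitive, so its centralizer is a $p$-group, and it is bad. Hence elementary abelian subgroups of bounded rank do not detect control of fusion.

**Small heights fail.** Examples in [BGH] show that $n(p)\ge2$. For $p=2$, consider $\operatorname{Alt}(4)<\mathrm{A\Gamma L}_1(8)=2^3{:}(7{:}3)$. Both groups have six classes of commuting pairs of $2$-elements. The map between these sets is onto, because $7{:}3$ is transitive on the planes of $\mathbb F_2^3$. So it is bijective, although the index is $14$. Hence $n(2)\ge3$.

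I do not know whether $n(p)$ can be chosen independently of $p$.
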